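\documentclass[11pt]{amsart}
\usepackage{enumerate,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{ass}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rW}{\mathrm{W}}

\begin{document}
\title[Rates in Random Coefficients Binary Choice Models]{A Short Proof of the
$\rL^q$ Rates in Random Coefficients Binary Choice Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gautier and Kitamura (2013) bound the $\rL^q$ error of a closed form estimator
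of the density of $d$ random coefficients in a binary choice model. We give a
short proof that treats all $q\in[1,\infty]$ together and needs neither a
covering argument nor multiplier theory. It yields their bound, with some
improvements, when $q=2$ or $d=2$, and for all $q\le2$ when there is no
trimming. In the remaining cases the stated bound is false, and the same proof
gives a corrected one whose additional power of the truncation parameter cannot
be lowered. For $q>2$ their bound also needs a growth condition, which holds
automatically whenever the bound does not diverge.
\end{abstract}

\maketitle

\section{Introduction}
Let a binary outcome be generated by
\begin{equation}\label{model}
Y=\I\{X'\beta\ge0\},
\end{equation}
where $X$ and $\beta$ are independent random elements of the unit sphere $\Sd$,
$d\ge2$, with densities $f_X$ and $f_\beta$ relative to the surface measure
$\sigma$. Because the model has an intercept, $X$ lies in the hemisphere
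$H^+=\{x:x'\mathbf n\ge0\}$, $\mathbf n=(1,0,\dots,0)'$. The choice probability
is the hemispherical transform of $f_\beta$,
\[
\mathbb P(Y=1|X=x)=\cH f_\beta(x):=\int\I\{x'b\ge0\}f_\beta(b)\,d\sigma(b),
\]
and the problem is to recover $f_\beta$ from $N$ independent copies $(y_i,x_i)$
of $(Y,X)$.

Ichimura and Thompson (1998) establish identification and the consistency of
nonparametric maximum likelihood. Gautier and Kitamura (2013), henceforth GK,
obtain an explicit estimator by inverting $\cH$ on spherical harmonics. Their
main result, Theorem 4.1, bounds its error in every $\rL^q$
norm.\footnote{Statements and numbering refer to arXiv:0907.2451, in the version
dated August 31, 2011.} Gautier and Le Pennec (2018) add minimax lower bounds
and an adaptive needlet estimator. We know of no other proof of GK's theorem
than the original one.

That proof treats $q\le2$ by a variance calculation and $q=\infty$ by covering
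the sphere with caps and applying an exponential inequality. It then
interpolates. It also relies on the inequality
\begin{equation}\label{false}
\|\cH^{-1}F\|_q\le CT^{d/2}\|F\|_q
\end{equation}
for odd polynomials $F$ of degree $O(T)$ (GK, Theorem A.3), for which it appeals
to Ces\`aro summability and to results of Ditzian (1998).

We keep GK's decomposition of the error and their pointwise bound on the plug-in
term, and simplify the rest. Both random terms are polynomials, so their $\rL^q$
norms are dominated by a single $\rL^k$ norm with $k$ finite. One moment bound
then covers both terms and all $q$. The operator $\cH^{-1}$ is handled with
Parseval's identity and the three-term recurrence. We use no lemma of GK. We
also do not need their Lipschitz condition on the kernel or the boundedness of
$f_X$.

GK's theorem cannot be proved exactly as stated, because \eqref{false} fails
when $d\ge3$ and $q\ne2$. The correct exponent is $d/2+(d-2)|1/2-1/q|$. This
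exponent is not new: it governs the Sobolev mapping properties of $\cH$ studied
by Rubin (1999). Gautier and Le Pennec (2018, Section 2.2) recall those
properties, although they also restate \eqref{false}. We show that the failure
carries over to the estimator. Thus we prove GK's bounds for each pair $(d,q)$
for which they are valid, and give corrected bounds and counterexamples for the
other pairs. The devices used are classical: Nikolskii's inequality with moments
of logarithmic order, the weighted Cauchy--Schwarz argument of Carlson and
Beurling, and, in one counterexample, random rotations as in Stein (1961).

Section \ref{sec:guide} recalls the estimator, and Section \ref{sec:rates}
states the bounds. Section \ref{sec:disc} shows that the corrections are needed,
and Section \ref{sec:concl} sums up. The Appendix contains the tools and the
proofs. Its last part, on the counterexamples, is not used for the upper bounds.

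\section{A Brief Guide to the Estimator}\label{sec:guide}
\begin{notation}
We write $f^-(b)=(f(b)-f(-b))/2$ and $t_+=\max(t,0)$. The norm of $\rL^u(\Sd)$
is $\|\cdot\|_u$, and that of the Sobolev space $\rW^s_q(\Sd)$ is
$\|f\|_{q,s}=\|f\|_q+\|(-\Delta^S)^{s/2}f\|_q$. For a function $G$ on $[-1,1]$,
put $G*f(b)=\int G(x'b)f(x)\,d\sigma(x)$, and let $\|G\|_u$ be the norm of
$x\mapsto G(x'b)$, which does not depend on $b$. Positive constants $c,C$ may
change from line to line, but never depend on $N$, $T$ or $m$.
\end{notation}

Let $q_n(x'b)$ be the kernel of the orthogonal projection onto the spherical
harmonics of degree $n$, and let $\lambda_n$ be the eigenvalue of $\cH$ on that
space. Given an integer $T=T_N\ge1$ and weights $\chi$, set
\[
K=\sum_{n<2T,\ n\text{ odd}}\chi(n,2T)\,q_n,\qquad
L=\sum_{n<2T,\ n\text{ odd}}\frac{\chi(n,2T)}{\lambda_n}\,q_n .
\]
With a trimming level $m=m_N$ and any estimator $\hat f_X$ of $f_X$, possibly
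computed from the same sample, GK's estimator is
\begin{equation}\label{est}
\hat f_\beta=2(\hat f_\beta^-)_+,\qquad
\hat f_\beta^-(b)=\frac1N\sum_{i=1}^N
\frac{(2y_i-1)L(x_i'b)}{\max(\hat f_X(x_i),m)} .
\end{equation}

\begin{ass}\label{a:id}
$f_\beta(b)f_\beta(-b)=0$ for almost every $b$.
\end{ass}
\noindent This gives $f_\beta=2(f_\beta^-)_+$. It follows from GK's identifying
Assumption 3.2, that $\beta$ is supported in a hemisphere. The weaker form is
taken from Gautier and Le Pennec (2018).

\begin{ass}\label{a:ker}
$0\le\chi\le1$, $\|K\|_1\le C$, and $\|K*f-f\|_q\le CT^{-s}\|f\|_{q,s}$ for all
odd $f\in\rW_q^s(\Sd)$.
\end{ass}
\noindent Since $K$ is the odd part of GK's kernel $K_{2T}$, this is implied by
their Assumption A.1, which is a hypothesis of their theorem.

\section{Rates of Convergence in $\rL^q(\Sd)$}\label{sec:rates}
Fix $1\le r\le q\le\infty$ and define $p\in[1,q]$ by $1/p=1+1/q-1/r$. Let
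\[
\delta_N=\max_{i\le N}|\hat f_X(x_i)-f_X(x_i)|,\quad
a_N=\sigma\{x\in H^+:f_X(x)<m\},\quad
\ell_N=(\log N)^{(1/2-1/q)_+},
\]
with $a_N^{1/p}=0$ if $a_N=0$. GK assume that $f_X$ is bounded with support
$H^+$, that $f_\beta^-\in\rW^s_q(\Sd)$, and that $T$ grows at most polynomially.
When $\delta_N=O_p(m)$, their theorem asserts that
\begin{equation}\label{GK1}
\|\hat f_\beta-f_\beta\|_q=O_p\Big(\frac{T^{d-1/2}\ell_N}{m\sqrt N}+T^{-s}
+\frac{T^{d/2}\delta_N}{m^2}+T^{d/2+(d-1)(1-1/r)}a_N^{1/p}\Big).
\end{equation}
When $f_X$ is bounded away from zero on $H^+$, $\hat f_X$ is uniformly
consistent and $m=0$, it asserts that
\begin{equation}\label{GK2}
\|\hat f_\beta-f_\beta\|_q=O_p\Big(\frac{T^{d-1/2}\ell_N}{\sqrt N}+T^{-s}
+T^{d/2}\delta_N\Big).
\end{equation}

To state our result, let $k=\max(q,2)$ if $q<\infty$ and $k=2+\log T$ if
$q=\infty$, and put
\[
v_N=\frac{kT^{d-1}}{Nm},\qquad \varepsilon_N=v_N^{1/2}+v_N^{1-1/k},\qquad
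\kappa(p,q)=(d-2)\min_{p\le u\le q}\Big|\frac12-\frac1u\Big| .
\]
Note that $\kappa(p,q)=0$ if $d=2$ or $p\le2\le q$.

\begin{thm}[Upper bounds]\label{t:main}
Let Assumptions \ref{a:id} and \ref{a:ker} hold, and let
$f_\beta^-\in\rW_q^s(\Sd)$ with $s>0$. For arbitrary sequences $T\ge1$ and
$m>0$,
\begin{align*}
\|\hat f_\beta-f_\beta\|_q=O_p\Big(&T^{d/2}\varepsilon_N+T^{-s}
+T^{d/2+\kappa(q,\infty)}(1+\varepsilon_N)\frac{\delta_N}{m}\\
&+T^{d/2+(d-1)(1-1/r)+\kappa(p,q)}a_N^{1/p}\Big).
\end{align*}
\end{thm}

\begin{cor}[The bounds in GK's form]\label{c:GK}
Suppose in addition that $T$ grows at most polynomially and that
\begin{equation}\label{growth}
q\le2\qquad\text{or}\qquad kT^{d-1}=O(N).
\end{equation}
\begin{enumerate}[\upshape(i)]
\item If $m=O(1)$ and $\delta_N=O_p(m)$, then \eqref{GK1} holds with its third
term multiplied by $T^{\kappa(q,\infty)}$ and its fourth by $T^{\kappa(p,q)}$.
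In particular, it holds unchanged if $d=2$ or $q=2$.
\item If $f_X\ge m_0>0$ a.e.\ on $H^+$, $\delta_N=o_p(1)$ and $m=0$, then
\eqref{GK2} holds with its third term multiplied by $T^{\kappa(q,\infty)}$. In
particular, it holds unchanged if $d=2$ or $q\le2$.
\end{enumerate}
\end{cor}

Condition \eqref{growth} excludes no informative case. Indeed $k=O(T)$, so
$kT^{d-1}/N=O(T^{2d-1}/N)$, and this is bounded whenever the first term of
\eqref{GK1} or \eqref{GK2} is.

When $v_N=O(1)$, Theorem \ref{t:main} also improves on \eqref{GK1}. The factors
$m^{-1}$ and $m^{-2}$ become $m^{-1/2}$ and $m^{-1}$, and the logarithm
disappears for finite $q$. For example, suppose that $f_X$ is bounded away from
zero on $H^+$, $m$ is a small constant, $T\asymp N^{1/(2s+2d-1)}$ and
$\delta_N=O_p(T^{-s-d/2-\kappa(q,\infty)})$. Then the error is
$O_p(N^{-s/(2s+2d-1)})$ for every $d$ and every $q<\infty$. For $q=\infty$ the
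same is true with $N/\log N$ in place of $N$.

\section{Discussion}\label{sec:disc}
Corollary \ref{c:GK} departs from GK's statement in three ways, and each is
forced.

\begin{prop}[Counterexamples]\label{p:counter}
Let $\chi$ satisfy Assumption \ref{a:ker} and $\chi(n,2T)\ge c$ for $n\le T$, as
all weights admitted by GK do. In each case below there are $f_\beta$, $f_X$,
$\hat f_X$, $T_N$ and $m_N$ that meet GK's hypotheses and have the stated
property.
\begin{enumerate}[\upshape(i)]
\item Let $d\ge3$, $q<2$ and $0\le\kappa'<(d-2)(1/q-1/2)=\kappa(p,q)$. Then
\eqref{GK1} fails for every $r$, even if its fourth term is multiplied by
$T^{\kappa'}$.
\item Let $d\ge3$, $q>2$ and $0\le\kappa'<\kappa(q,\infty)$. Then the bounds in
\eqref{GK1} and \eqref{GK2} tend to zero, even if their third terms are
multiplied by $T^{\kappa'}$, but $\|\hat f_\beta-f_\beta\|_q\to\infty$ in
probability.
\item Let $d\ge2$ and $q>2$. Then \eqref{GK1} and \eqref{GK2} fail with $T=N^2$
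and $\delta_N=a_N=0$.
\end{enumerate}
The examples in \textup{(i)} and \textup{(ii)} satisfy \eqref{growth}.
\end{prop}

In (i) and (iii) the density $f_X$ is known. Part (ii) uses an unfavorable
$\hat f_X$, as GK's theorem permits, and does not rule out a better bound for a
particular density estimator.

\begin{rem}
For $q\ge2$ the correction to the trimming term is immaterial. The fourth term
of \eqref{GK1} equals $T^{d/2-(d-1)/q}(a_NT^{d-1})^{1/p}$. If $a_NT^{d-1}>1$, it
is at least $T^{1/2}$. Otherwise it is smallest at $p=1$, and $\kappa(1,q)=0$.
The corrections that matter are therefore the two that Proposition
\ref{p:counter} shows to be sharp.
\end{rem}

\section{Conclusion}\label{sec:concl}
The $\rL^q$ bounds for GK's estimator follow from two inequalities for
polynomials and one moment bound. Their rate $N^{-s/(2s+2d-1)}$ remains
attainable in every dimension and every norm, up to a logarithm when $q=\infty$.
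For $d\ge3$, the general guarantee requires a more accurate $\hat f_X$ when
$q>2$ and a smaller trimmed region when $q<2$. We have not revisited GK's
pointwise limit theorems, whose proofs also use \eqref{false}.

\appendix
\section{Tools and Proofs}

\subsection{Polynomials on the Sphere}
We use the following textbook facts (Groemer, 1996, Chapter 3; Dai and Xu, 2013,
Chapter 1). Let $P_{n,d}$ be the Gegenbauer polynomial of degree $n$ and index
$(d-2)/2$, normalized by $P_{n,d}(1)=1$. Then $q_n=h(n,d)P_{n,d}/|\Sd|$, where
$h(n,d)\asymp(1+n)^{d-2}$ is the dimension of the space of harmonics of degree
$n$. Moreover, $P_{0,d}=1$, $P_{1,d}=t$ and
\begin{equation}\label{rec}
(2n+d-2)\,tP_{n,d}=(n+d-2)P_{n+1,d}+nP_{n-1,d},\qquad n\ge1 .
\end{equation}
By the Funk--Hecke theorem, $f\mapsto G*f$ multiplies harmonics of degree $n$ by
\[
c_n(G)=|\mathbb S^{d-2}|\int_{-1}^1G(t)P_{n,d}(t)(1-t^2)^{(d-3)/2}dt .
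\]
Parseval's identity reads $\|G\|_2^2=\sum_nc_n(G)^2h(n,d)/|\Sd|$. For a
polynomial $G$ of degree at most $D\ge1$, it gives
\begin{equation}\label{pars}
\|G\|_2\le CD^{(d-1)/2}\max_n|c_n(G)| .
\end{equation}
Also, $\|G*f\|_u\le\|G\|_1\|f\|_u$ for $1\le u\le\infty$. We write $\Pi_D$ for
the space of real polynomials of degree at most $D$ on $\Sd$, which is spanned
by the harmonics of degree at most $D$. The next inequality and its proof are
classical.

\begin{lem}[Nikolskii inequality]\label{l:nik}
For $F\in\Pi_{2T}$ and $1\le p\le u\le\infty$,
\[
\|F\|_u\le CT^{(d-1)(1/p-1/u)}\|F\|_p,
\]
where $C$ depends only on $d$.
\end{lem}
\begin{proof}
We may assume $p<\infty$. Let $j=\lceil p/2\rceil$. Since
$F^j=(\sum_{n\le2jT}q_n)*F^j$, the Cauchy--Schwarz inequality and \eqref{pars}
give
\[
\|F\|_\infty^{2j}\le C(jT)^{d-1}\|F^j\|_2^2
\le C(jT)^{d-1}\|F\|_\infty^{2j-p}\|F\|_p^p .
\]
As $j^{1/p}\le2$, this proves the case $u=\infty$. The others follow from
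$\|F\|_u\le\|F\|_p^{p/u}\|F\|_\infty^{1-p/u}$.
\end{proof}

Our choice of $k$ ensures that
\begin{equation}\label{qk}
\|F\|_q\le C\|F\|_k,\qquad F\in\Pi_{2T}.
\end{equation}
This is H\"older's inequality if $q<\infty$, and Lemma \ref{l:nik} with
$T^{1/k}\le e$ if $q=\infty$.

\subsection{The Inverse of the Hemispherical Transform}
For $n\ge1$, Rodrigues' formula shows that $(d-1)P_{n,d}(t)(1-t^2)^{(d-3)/2}$ is
the derivative of $-P_{n-1,d+2}(t)(1-t^2)^{(d-1)/2}$. Hence
$\lambda_n=c_n(\I_{[0,1]})=|\mathbb S^{d-2}|P_{n-1,d+2}(0)/(d-1)$. In particular
$\lambda_1>0$, and \eqref{rec} in dimension $d+2$ at $t=0$ gives
\begin{equation}\label{ratio}
\lambda_{n+1}=-\frac{n-1}{n+d-1}\,\lambda_{n-1},\qquad n=2,4,\dots
\end{equation}
The fraction equals $(\frac{n-1}{n+1})^{d/2}(1+O(n^{-2}))$, so
$|\lambda_n|\asymp n^{-d/2}$ for odd $n$. Thus $\cH$ is invertible on odd
polynomials, and comparing multipliers shows that, for $f\in\rL^1(\Sd)$,
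\begin{equation}\label{ident}
L*f=\cH^{-1}(K*f),\qquad L*\cH f=K*f .
\end{equation}

\begin{lem}\label{l:inv}
For odd $F\in\Pi_{2T}$ and $1\le p\le q\le\infty$,
\[
\|\cH^{-1}F\|_q\le CT^{d/2+(d-1)(1/p-1/q)+\kappa(p,q)}\|F\|_p,
\]
where $C$ depends only on $d$.
\end{lem}
\begin{proof}
Let $\psi_n=\min(1,(2-n/(2T))_+)$ and
$M=\sum_{n\text{ odd}}\psi_nq_n/\lambda_n$. Then $\cH^{-1}F=M*F$ and
$|c_n(M)|\le CT^{d/2}$. The alternating signs in \eqref{ratio} make the
coefficients of $tM(t)$ smaller. For even $n\ge2$, \eqref{rec} and \eqref{ratio}
give
\[
c_n(tM)=\frac{1}{(2n+d-2)\lambda_{n-1}}
\Big[n\psi_{n-1}-\frac{(n+d-2)(n+d-1)}{n-1}\,\psi_{n+1}\Big].
\]
The bracket is zero for $n>4T$, and otherwise it is
$n(\psi_{n-1}-\psi_{n+1})+O(1)=O(1)$. Also $c_0(tM)=1/\lambda_1$, and the odd
coefficients vanish. So $|c_n(tM)|\le CT^{d/2-1}$ for all $n$. By the
Cauchy--Schwarz inequality and \eqref{pars},
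\[
\|M\|_1^2\le\big(\|M\|_2^2+T^2\|tM\|_2^2\big)
\int\frac{d\sigma(x)}{1+T^2(x'b)^2}\le CT^{2d-1}\cdot T^{-1}.
\]
Convolution with $M$ therefore has norm at most $CT^{d-1}$ on $\rL^1$ and
$\rL^\infty$, and at most $CT^{d/2}$ on $\rL^2$. The Riesz--Thorin theorem gives
\begin{equation}\label{uu}
\|\cH^{-1}F\|_u\le CT^{d/2+(d-2)|1/2-1/u|}\|F\|_u,\qquad1\le u\le\infty .
\end{equation}
Take the $u\in[p,q]$ that attains $\kappa(p,q)$. Lemma \ref{l:nik}, applied to
$\cH^{-1}F$ between $u$ and $q$ and to $F$ between $p$ and $u$, finishes the
proof.
\end{proof}

\begin{rem}
The kernel $M$ is needed only for the corrected bounds. Where GK's bounds hold
unchanged, we use \eqref{uu} only for $u=2$ or $d=2$. For $u=2$ it follows from
Parseval's identity. For $d=2$ we have
$\cH^{-1}F(\theta)=\frac12F'(\theta-\pi/2)$ in the angular variable, and it is
Bernstein's inequality for trigonometric polynomials.
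\end{rem}

\subsection{A Moment Bound}
Write $|Z|_u=(\E|Z|^u)^{1/u}$. We use Rosenthal's inequality in the following
form (Pinelis, 1994, Theorem 4.1). There is an absolute constant $C$ such that,
for i.i.d.\ real random variables $Z_1,\dots,Z_n$ and all $k\ge2$,
\begin{equation}\label{ros}
\Big|\sum_{i=1}^n(Z_i-\E Z_i)\Big|_k
\le C\big(\sqrt{kn}\,|Z_1|_2+kn^{1/k}|Z_1|_k\big).
\end{equation}
Let $w=1/\max(f_X,m)$, so that $w\le1/m$ and $wf_X\le1$.

\begin{lem}\label{l:mom}
Let $(\xi_i,x_i)$ be i.i.d.\ with $|\xi_i|\le1$, and let $G$ be $|K|$ or
$T^{-d/2}L$. Then $A(b)=N^{-1}\sum_i\xi_iw(x_i)G(x_i'b)$ satisfies
$\E\|A-\E A\|_k\le C\varepsilon_N$.
\end{lem}
\begin{proof}
For $u\ge2$, \eqref{pars} and Lemma \ref{l:nik}, applied to $K$ or $L$, give
$\|G\|_u\le CT^{(d-1)(1-1/u)}$. Since $w^uf_X\le m^{1-u}$, each summand
$Z_i=\xi_iw(x_i)G(x_i'b)$ has $|Z_i|_u\le C(T^{d-1}/m)^{1-1/u}$. By \eqref{ros},
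\[
|A(b)-\E A(b)|_k\le C\big(v_N^{1/2}+k^{1/k}v_N^{1-1/k}\big)\le C\varepsilon_N .
\]
Integrate the $k$th power over $b$ and use Jensen's inequality.
\end{proof}

\subsection{Proofs of the Upper Bounds}
\begin{proof}[\textup{\textbf{Proof of Theorem \ref{t:main}}}]
The map $t\mapsto t_+$ is 1-Lipschitz, so
$\|\hat f_\beta-f_\beta\|_q\le2\|\hat f_\beta^--f_\beta^-\|_q$. Define
\[
\bar f(b)=\frac1N\sum_i(2y_i-1)w(x_i)L(x_i'b),\qquad
\rho=2\cH f_\beta-1=2\cH f_\beta^-,\qquad
\tau=\rho\,(1-f_X/m)_+\I_{H^+}.
\]
Then $\E[2Y-1|X]=\rho(X)$ and $\E\bar f=L*(\rho wf_X)=L*(\rho\I_{H^+})-L*\tau$.
Both $L$ and $\rho$ are odd, so $L*(\rho\I_{H^+})=\frac12L*\rho=K*f_\beta^-$ by
\eqref{ident}. We obtain GK's decomposition
\begin{equation}\label{dec}
\hat f_\beta^--f_\beta^-=(\bar f-\E\bar f)+(K*f_\beta^--f_\beta^-)
+(\hat f_\beta^--\bar f)-L*\tau .
\end{equation}

\emph{Stochastic error.} By \eqref{qk} and Lemma \ref{l:mom},
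$\E\|\bar f-\E\bar f\|_q\le CT^{d/2}\varepsilon_N$.

\emph{Approximation bias.} Its norm is $O(T^{-s})$ by Assumption \ref{a:ker}.

\emph{Plug-in error.} Let $\hat w=1/\max(\hat f_X,m)$. Then
$\hat f_\beta^--\bar f=\cH^{-1}F$ for the odd polynomial
\[
F(b)=\frac1N\sum_i(2y_i-1)\big(\hat w(x_i)-w(x_i)\big)K(x_i'b).
\]
Since $|\hat w(x_i)-w(x_i)|\le w(x_i)\delta_N/m$, we have $|F|\le A\delta_N/m$
with $A(b)=N^{-1}\sum_iw(x_i)|K(x_i'b)|$. By \eqref{qk} and Lemma \ref{l:inv},
\[
\|\cH^{-1}F\|_q\le C\|\cH^{-1}F\|_k\le CT^{d/2+\kappa(k,k)}\|A\|_k\,\delta_N/m .
\]
Here $\kappa(k,k)\le\kappa(q,\infty)$. Also $0\le\E A\le\|K\|_1\le C$, so Lemma
\ref{l:mom} gives $\E\|A\|_k\le C(1+\varepsilon_N)$.

\emph{Trimming bias.} Since $|\rho|\le1$, we have
$\|K*\tau\|_p\le C\|\tau\|_p\le Ca_N^{1/p}$. As $1/p-1/q=1-1/r$, Lemma
\ref{l:inv} and \eqref{ident} give
$\|L*\tau\|_q\le CT^{d/2+(d-1)(1-1/r)+\kappa(p,q)}a_N^{1/p}$.

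Markov's inequality completes the proof.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Corollary \ref{c:GK}}}]
(i) Put $z=kT^{d-1}/N$. By \eqref{growth}, either $k=2$ or $z=O(1)$. Since
$m=O(1)$, both cases give $\varepsilon_N\le Cz^{1/2}/m$. As $k^{1/2}=O(\ell_N)$,
the term $T^{d/2}\varepsilon_N$ is at most a constant times the first term of
\eqref{GK1}. It remains to treat the factor $1+\varepsilon_N$. If $q>2$, it is
$O(1/m)$. If $q\le2$, then $\kappa(q,\infty)=0$ and
$T^{d/2}\varepsilon_N\delta_N/m=O_p(T^{d/2}\varepsilon_N)$, which is absorbed in
the first term.

(ii) With probability tending to one, $\hat f_X(x_i)\ge m_0/2$ for all $i$. The
estimator then coincides with the one trimmed at $m=m_0/2$, for which $a_N=0$.
Apply (i).
\end{proof}

\subsection{Construction of the Counterexamples}
We work under the hypotheses of Proposition \ref{p:counter}. The examples rest
on the fact that $\cH$ sends a small bump of mean zero to a function supported
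in a thin band.

\begin{lem}\label{l:bump}
For all large $T$ there is an odd function $g$ such that, for
$1\le u\le\infty$,
\[
\|g\|_u\le CT^{(1-d)/u},\quad \|\cH g\|_u\le CT^{1-d-1/u},\quad
\|K*g\|_2^2\ge cT^{1-d},\quad \|K*g\|_\infty\ge c .
\]
\end{lem}
\begin{proof}
Fix a smooth odd function $\phi\ne0$ supported in the unit ball of $\R^{d-1}$.
Let $g(b)=\phi((b_2,\dots,b_d)/\theta)$ with $0<\theta\le1/2$. This function is
odd. It is supported in the two caps of angular radius $\arcsin\theta$ about
$\pm\mathbf n$, and has integral zero over each. If $|x'\mathbf n|>\theta$, the
hyperplane $x^\perp$ misses both caps, so $\cH g(x)=0$. Everywhere
$|\cH g|\le\|g\|_1\le C\theta^{d-1}$. This gives the two upper bounds whenever
$\theta\asymp1/T$.

Next, $\|g\|_2^2\asymp\theta^{d-1}$ and
\[
\sum_nn(n+d-2)\|q_n*g\|_2^2=\|\nabla^Sg\|_2^2\le C\theta^{-2}\|g\|_2^2 .
\]
Take $\theta T$ to be a large constant. Then the degrees $n>T$ carry at most
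half of $\|g\|_2^2$, and the lower bound on $\chi$ gives
$\|K*g\|_2^2\ge cT^{1-d}$. Finally,
$\|K*g\|_\infty\ge\|K*g\|_2^2/\|K*g\|_1\ge c$.
\end{proof}

The polynomial $F=K*\cH g$ already contradicts \eqref{false} for $q=\infty$ and
$d\ge3$, because $\|F\|_\infty\le CT^{1-d}$ while $\|\cH^{-1}F\|_\infty\ge c$.

\begin{proof}[\textup{\textbf{Proof of Proposition \ref{p:counter}}}]
Let $U$ be the cap of angular radius $\pi/4$ about $\mathbf n$, and let
$f_\beta$ be a smooth density supported in $U$. Then $\rho=1$ on $U$. The odd
part of $\hat f_\beta$ is $\hat f_\beta^-$, so
$\|\hat f_\beta-f_\beta\|_q\ge\|\hat f_\beta^--f_\beta^-\|_q$, and it suffices
to bound the latter from below. Write $q'$ for the exponent conjugate to $q$,
and $\langle\cdot,\cdot\rangle$ for the inner product of $\rL^2(\Sd)$.

\smallskip
(i) Let $\hat f_X=f_X$ be proportional to $1-x'\mathbf n$ on $H^+$. Take
$T=\lceil\log N\rceil$ and $m=c_1T^{-2}$, with $c_1$ so small that
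$\{x\in H^+:f_X(x)<m\}$ is a cap about $\mathbf n$ of radius at most $1/(4T)$.
Then $\tau\ge0$ and $\|\tau\|_1\asymp a_N\asymp T^{1-d}$.

Rotate $g$ so that the odd function $K*g$ attains its maximum $\|K*g\|_\infty$
at $\mathbf n$. On each great circle, $K*g$ is a trigonometric polynomial of
degree at most $2T$, so its derivative is bounded by $2T\|K*g\|_\infty$ by
Bernstein's inequality. Hence $K*g\ge\|K*g\|_\infty/2$ on the cap, and
\[
cT^{1-d}\le\langle\tau,K*g\rangle=\langle L*\tau,\cH g\rangle
\le C\|L*\tau\|_q\,T^{1-d-1/q'} .
\]
Thus $\|L*\tau\|_q\ge cT^{1-1/q}$, while the other terms of \eqref{dec} have
norm $o_p(1)$. In \eqref{GK1}, the first three terms tend to zero and the fourth
is of order $T^{d/2-(d-1)/q}=T^{1-1/q-\kappa(p,q)}$ for every $r$. This proves
(i).

\smallskip
(ii) Write $\kappa=\kappa(q,\infty)$ and
$\Lambda=\sup_{|\varphi|\le1}\|L*\varphi\|_q$. We first show that
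\begin{equation}\label{Lam}
\Lambda\ge cT^{d-1-(d-2)/q}/\log T=cT^{d/2+\kappa}/\log T .
\end{equation}
Let $S=\sum_{j=1}^Tg\circ O_j$, where the $O_j$ are independent, uniformly
distributed orthogonal matrices. The summands are centered because $g$ is odd.
Lemma \ref{l:bump} gives
\[
\E\|K*S\|_2^2\ge cT^{2-d},\qquad\E\|S\|_2^2\le CT^{2-d},\qquad
\|S\|_1\le CT^{2-d}.
\]
By H\"older's inequality,
\begin{equation}\label{hold}
\|f\|_{q'}\le\|f\|_1^{1-2/q}\|f\|_2^{2/q},
\end{equation}
so $(\E\|S\|_{q'}^2)^{1/2}\le CT^{(2-d)/q'}$. Now put $l=2+\log T$. By
\eqref{ros} and the bounds on $\|\cH g\|_u$, we have $|\cH S(x)|_l\le ClT^{1-d}$
for every $x$. Lemma \ref{l:nik} gives $\|K*\cH S\|_\infty\le C\|\cH S\|_l$, and
hence $(\E\|K*\cH S\|_\infty^2)^{1/2}\le ClT^{1-d}$. By \eqref{ident},
\[
\|K*S\|_2^2=\langle L*(K*\cH S),S\rangle
\le\Lambda\|K*\cH S\|_\infty\|S\|_{q'} .
\]
Taking expectations and using the Cauchy--Schwarz inequality, we get
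$T^{2-d}\le C\Lambda lT^{1-d}T^{(2-d)/q'}$, which is \eqref{Lam}.

Partition the sphere into a fixed finite number of sets, each contained in a
rotation of $U$. The triangle inequality and rotation invariance then provide a
function $\varphi$ supported in $U$ with $|\varphi|\le1$ and
$\|L*\varphi\|_q\ge c\Lambda$. Let $f_X$ be uniform on $H^+$, and take
\[
T=\lceil\log N\rceil,\qquad\eta=T^{-d/2-(\kappa+\kappa')/2},\qquad
\hat f_X=\frac{f_X}{1+\eta\varphi},\qquad m=\frac1{\log T}.
\]
For large $N$ the trimming is inactive, so $a_N=0$ and the estimator is the same
as for $m=0$. Since $\|\hat f_X-f_X\|_\infty\le C\eta$, both bounds tend to
zero, even with the factor $T^{\kappa'}$. On the other hand,
$\E\hat f_\beta^-=K*f_\beta^-+\eta L*\varphi$. Lemma \ref{l:mom} with
$\xi_i=(2y_i-1)(1+\eta\varphi(x_i))/2$, together with \eqref{qk}, gives
$\|\hat f_\beta^--\E\hat f_\beta^-\|_q=o_p(1)$. Therefore
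\[
\|\hat f_\beta^--f_\beta^-\|_q\ge cT^{(\kappa-\kappa')/2}/\log T-o_p(1),
\]
which diverges.

\smallskip
(iii) Let $\hat f_X=f_X$ be uniform on $H^+$, with value $f_0$. Take $T=N^2$ and
$m=1/\log N$, so that trimming is again inactive for large $N$. We have
$\|L\|_2^2\asymp T^{2d-1}$ by Parseval's identity, and $\|L\|_1\le CT^{d-1}$ by
Lemma \ref{l:inv}. Expand $\|\hat f_\beta^-\|_2^2$ as a double sum over the
observations. The diagonal contributes $\|L\|_2^2/(Nf_0^2)$. By independence,
the remainder has expected absolute value at most $C\|L\|_1^2=o(T^{2d-1}/N)$.
Hence $\|\hat f_\beta^-\|_2\ge cT^{d-1/2}/\sqrt N$ with probability tending to
one, while $\|\hat f_\beta^-\|_1\le CT^{d-1}$. On this event, \eqref{hold} and
$\|f\|_2^2\le\|f\|_q\|f\|_{q'}$ give
\[
\|\hat f_\beta^-\|_q\ge\|\hat f_\beta^-\|_2
\bigg(\frac{\|\hat f_\beta^-\|_2}{\|\hat f_\beta^-\|_1}\bigg)^{1-2/q}
\ge c\,\frac{T^{d-1/2}}{\sqrt N}\,N^{1/2-1/q}.
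\]
This exceeds $\|f_\beta^-\|_q$ and the bounds in \eqref{GK1} and \eqref{GK2} by
a positive power of $N$.
\end{proof}

\end{document}
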